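\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\begin{document}

\title{Orbit classes in $(\mathbb{P}^r)^n$ and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Lee, Patel, Spink and Tseng for the
$GL_{r+1}$-equivariant Chow class of a generalized matrix orbit in $(\PP^r)^n$,
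in every rank and characteristic. To a matrix with $n$ columns we attach a
polynomial in $z$ of degree less than $n$, whose coefficient of $z^{n-1}$ is the
class. Its values at $n$ points are found by deleting one column at a time, and
Lagrange interpolation gives the formula.

As an application, we recover the valuativity of the orbit classes, the graph
classes and the quantum operations $[M]_\hbar$.
\end{abstract}

\maketitle

\section{Introduction}

Under changes of coordinates, an ordered configuration $X$ of $n$ points in
$\PP^r$ sweeps out a subvariety $\ol{GL_{r+1}\cdot X}$ of $(\PP^r)^n$. Li
\cite{Li} expressed its Chow class in terms of the matroid of $X$. To count
configurations of the same moduli in the fibers of a projective bundle, one needs
the finer $GL_{r+1}$-equivariant class. Lee, Patel, Spink and Tseng \cite{LPST}
found it. They treat more generally the cycle $\OO_M$ swept out by the linear
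projections to $\PP^r$ of the columns of a $d\times n$ matrix $M$, and their main
theorem writes $[\OO_M]$ as a sum of rational functions indexed by the orderings
of the columns.

Their proof degenerates orbits along subdivisions of matroid polytopes, reduces
to series-parallel matroids, and identifies the answer using Li's formula and
Brion's theorem on lattice points. Later work reaches such sums by localization
on a toric variety.

In this paper we prove the theorem by induction on the number of columns. We give
each column a scale factor $s_i$, and consider the closure $Y_M$ of the set of
pairs $(v,s)$ for which $(s_1v_1,\ldots,s_nv_n)$ is a linear image of the columns
of $M$. On the slice $s_i=1$, the vector $v_i$ is either unconstrained or a
polynomial function of the other coordinates. In both cases the slice is visibly
built from the variety attached to $M$ with its $i$th column deleted. These $n$
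slices determine the class of $Y_M$, and that class determines $[\OO_M]$.

This argument has three useful features.
\begin{enumerate}
\item Its only inputs are the formal properties of equivariant Chow rings listed
in Section~\ref{chow}. It needs no polytopes, toric varieties, degenerations or
localization theorem, and it does not use the non-equivariant class.
\item It works over $\mathbb{Z}$, in any characteristic, and for all $d$ and $r$
at once. This includes $d>r+1$, where $\OO_M$ need not be an orbit closure.
\item The class of $Y_M$ also gives the class of the graph of the map
parametrizing $\OO_M$, with no further geometry.
\end{enumerate}

\subsection{Relation to Previous Work}

Theorem~\ref{main} below is \cite[Theorem 1]{LPST}. The sum over orderings
appeared earlier, for torus orbit closures in the Grassmannian, in work of Berget
and Fink \cite[Lemma 5.2]{BF17}. They later computed the equivariant $K$-classes
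of matrix orbit closures in characteristic zero, and deduced the Chow formula for
orbits \cite{BF22}. They push forward a vector bundle from a torus orbit closure,
prove that its image has rational singularities, and localize. We make no claim
about $K$-theory.

The shortest earlier route to Theorem~\ref{main} that we know combines this
pushforward with the tautological bundles of Berget, Eur, Spink and Tseng
\cite{BEST}; rational singularities are not needed for Chow classes. One extends
the family of rescaled row spaces of $M$ to a vector bundle on the permutohedral
variety, finds its fibers and the tangent weights at the $n!$ fixed points, and
applies the localization theorem. Our proof replaces these steps by a linear
slice and a change of coordinates. All that remains of localization is the
partial fraction expansion of a rational function of one variable.

Several ingredients have precedents. The degree bound in
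Theorem~\ref{recursion}(a), together with its short proof, is a case of an
argument of Feh\'er and Rim\'anyi \cite[Theorem 2.1]{FR}. It is used in
\cite{BF17,LPST} to lift classes to the space of matrices, whereas we apply it to
an auxiliary variable. Determining an equivariant class by restricting to
subgroups is the interpolation method of \cite{FNR}. Adjoining one scalar per
coordinate of a linear space recalls the construction of Ardila and Boocher
\cite{AB}, which has $v_i/s_i$ where we have $s_iv_i$. Deletion-contraction
recursions for tautological classes on the permutohedral variety appear in
\cite[Section 4]{BEST} and, equivariantly, in \cite{BDMSW}. We have not found the
slicing argument for $Y_M$ in the literature.

\section{Definitions}

Throughout, $K$ is an algebraically closed field of any characteristic,
$V=K^{r+1}$ and $G=GL(V)=GL_{r+1}$. Projective spaces parametrize lines, and
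$\PP^r=\PP(V)$.

\subsection{Matrices and bases}

Let $M$ be a $d\times n$ matrix, of any rank, with columns $x_1,\ldots,x_n$. We
write $M\setminus i$ for $M$ with its $i$th column deleted; the other columns
keep their labels. For an ordering $\sigma=(\sigma(1),\ldots,\sigma(n))$ of the
columns, put
\begin{equation}\label{greedy}
B_M(\sigma)=\{\sigma(k)\mid
x_{\sigma(k)}\notin\Span(x_{\sigma(1)},\ldots,x_{\sigma(k-1)})\}.
\end{equation}
This set indexes a basis of the column space. Its $m$th element occurs at the
first position where the rank reaches $m$, hence no later than the $m$th element
of any other basis. So $B_M(\sigma)$ is the \emph{lexicographically first basis}
for $\sigma$.

\subsection{Equivariant Chow rings}\label{chow}

We use the following standard facts from \cite{EG}. Here $\GG$ is a product of
general linear groups and tori, and $X$ is a smooth $\GG$-variety. The class of
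an invariant subvariety is compatible with flat pullback and with change of
group.
\begin{enumerate}
\item[(C1)] If $W$ is a representation, pullback identifies $A^\bullet_\GG(\pt)$
with $A^\bullet_\GG(W)$. In particular, equivariant automorphisms of the variety
$W$ preserve classes. If $Z\subset W$ is an invariant subvariety and $W'$ is
another representation, then in $W'\times W$ we have $[W'\times Z]=[Z]$ and
$[\{0\}\times Z]=c_{\mathrm{top}}(W')[Z]$.
\item[(C2)] If $K^\times$ acts trivially on $X$, then
$A^\bullet_{\GG\times K^\times}(X)=A^\bullet_\GG(X)[z]$, where $z$ is the first
Chern class of the standard character.
\item[(C3)] If $C\subset X$ is closed and invariant, the restriction
$A^j_\GG(X)\to A^j_\GG(X\setminus C)$ is an isomorphism for $j<\codim C$.
\item[(C4)] If $X\to X'$ is a $\GG$-equivariant principal bundle for a torus $S$
commuting with $\GG$, then $A^\bullet_{\GG\times S}(X)=A^\bullet_\GG(X')$. The
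class of an invariant subvariety of $X'$ corresponds to that of its preimage.
\item[(C5)] Let $\pi:\PP(\mathcal{E})\to X$ be the projectivization of an
equivariant bundle of rank $n$, and let $H=c_1(\OO(1))$. Then $1,H,\ldots,H^{n-1}$
is a basis of $A^\bullet_\GG(\PP(\mathcal{E}))$ over $A^\bullet_\GG(X)$, and
$\sum_jc_j(\mathcal{E})H^{n-j}=0$. We have $\pi_*H^k=0$ for $k<n-1$ and
$\pi_*H^{n-1}=1$.
\end{enumerate}
Let $R=A^\bullet_G(\pt)=\mathbb{Z}[c_1,\ldots,c_{r+1}]$, where $c_j=c_j(V)$, and
let
\[
F(z)=z^{r+1}+c_1z^r+\cdots+c_{r+1}.
\]
If $\lambda$ is a character with first Chern class $z$, then
$c_{\mathrm{top}}(V\otimes\lambda)=F(z)$. By (C5),
\[
A^\bullet_G((\PP^r)^n)=R[H_1,\ldots,H_n]/(F(H_1),\ldots,F(H_n)),
\]
where $H_i$ is the hyperplane class of the $i$th factor.

\subsection{Generalized matrix orbits}

Suppose that $n\geq1$ and that no column of $M$ is zero. Following \cite{LPST},
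consider the $G$-equivariant rational map
\[
\mu_M:\PP(\Hom(K^d,V))\dashrightarrow(\PP^r)^n,\qquad
[A]\mapsto([Ax_1],\ldots,[Ax_n]).
\]
Let $\Gamma_M$ be its graph over the open set where every $Ax_i$ is nonzero, and
let $\ol{\Gamma_M}$ be the closure. The \emph{generalized matrix orbit} $\OO_M$
is the pushforward of the cycle $\ol{\Gamma_M}$ to $(\PP^r)^n$. For a class
$\alpha$ on the source of $\mu_M$, we write $(\mu_M)_*\alpha$ for the pushforward
of $\alpha\cap[\ol{\Gamma_M}]$. Any resolution of $\mu_M$ maps properly and
birationally onto $\ol{\Gamma_M}$, so these definitions agree with those of
\cite{LPST}. The relation to orbit closures is recalled in
Proposition~\ref{orbits}.

\section{Statement of results, extended example, and outline}

In this section we state the formula and the recursion behind it, and run the
recursion in small cases. For indeterminates $z_1,\ldots,z_n$ and
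$\sigma\in S_n$, set
\[
\phi_M(\sigma)=\frac{\prod_{i\notin B_M(\sigma)}F(z_i)}
{(z_{\sigma(2)}-z_{\sigma(1)})\cdots(z_{\sigma(n)}-z_{\sigma(n-1)})}.
\]

\begin{Main}[Lee--Patel--Spink--Tseng]\label{main}
Suppose that the $d\times n$ matrix $M$ has no zero column. When $\rk M<d$, the
cycle $\OO_M$ vanishes. When $\rk M=d$, the rational function
\[
\Phi_M=\sum_{\sigma\in S_n}\phi_M(\sigma)
\]
lies in $R[z_1,\ldots,z_n]$, has degree at most $r$ in each $z_i$, and satisfies
\[
[\OO_M]=\Phi_M(H_1,\ldots,H_n)\in A^\bullet_G((\PP^r)^n).
\]
\end{Main}

All of the geometry is contained in the next statement.

\begin{Main}\label{recursion}
One can attach to each $d\times n$ matrix $M$ a polynomial $p_M(z)$ with
coefficients in $R[z_1,\ldots,z_n]$, equal to $1$ when $n=0$, so that the
following hold when $n\geq1$.
\begin{enumerate}
\item[(a)] The degree of $p_M$ in $z$ is less than $n$.
\item[(b)] For each $i$ we have $p_M(z_i)=\epsilon_i\,p_{M\setminus i}(z_i)$,
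where
\[
\epsilon_i=\begin{cases}
F(z_i)&\text{if $x_i$ lies in the span of the other columns,}\\
1&\text{otherwise.}
\end{cases}
\]
\item[(c)] If $M$ has rank $d$ and no zero column, then $[\OO_M]$ is the
coefficient of $z^{n-1}$ in $p_M$, evaluated at $z_i=H_i$.
\end{enumerate}
\end{Main}

\subsection{Extended Example}

If the columns of $M$ are independent, then (a) and (b) give $p_M=1$ by
induction.

Next let the columns represent three distinct points of $\PP^1$. Then
$p_M(z_i)=F(z_i)$ for $i=1,2,3$, so the coefficient of $z^2$ in $p_M$ is
\[
\frac{F(z_1)}{(z_1-z_2)(z_1-z_3)}+\frac{F(z_2)}{(z_2-z_1)(z_2-z_3)}
+\frac{F(z_3)}{(z_3-z_1)(z_3-z_2)}.
\]
For $r=2$ this is $z_1+z_2+z_3+c_1$, which gives the class of the determinant
cutting out collinear triples. For $r=1$ we have $p_M=F$, and the coefficient is
$1$, as the orbit is dense.

Finally, take $r=1$ and four distinct points of $\PP^1$. Now $p_M(z_i)=F(z_i)^2$,
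so $p_M=F(z)^2-\prod_{i=1}^4(z-z_i)$. Reading off the coefficient of $z^3$ gives
\[
[\OO_M]=H_1+H_2+H_3+H_4+2c_1.
\]
This is the class of the divisor of quadruples with a given cross ratio.

\subsection{Outline}

In Section~\ref{scaling} we define $p_M$ as the class of $Y_M$ and prove
Theorem~\ref{recursion} by restricting this class to three loci: $s=0$ for (a),
the slice $s_i=1$ for (b), and an open set where the scalings act freely for (c).
In Section~\ref{formula} we solve the recursion, which completes the proof of
Theorem~\ref{main}. Section~\ref{applications} draws some consequences. We do not
revisit the additivity theorem, the quantum product rules or the enumerative
applications of \cite{LPST}.

\section{Scaling the columns}\label{scaling}

In this section we prove Theorem~\ref{recursion}. Let $E=V^n\times K^n$, with
coordinates $v_i\in V$ and $s_i\in K$, and let
\[
L_M=\{(Ax_1,\ldots,Ax_n)\mid A\in\Hom(K^d,V)\}\subset V^n.
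\]

\begin{Def}
Let $Y_M\subset E$ be the closure of
\[
Y_M^\circ=\{(v,s)\mid s_1\cdots s_n\neq0,\ (s_1v_1,\ldots,s_nv_n)\in L_M\}.
\]
With $T=(K^\times)^n$, let $(g,\lambda,u)\in G\times T\times K^\times$ act on $E$
by
\[
v_i\mapsto\lambda_i\,gv_i,\qquad s_i\mapsto u\lambda_i^{-1}s_i.
\]
Writing $z_i$ and $z$ for the first Chern classes of the characters $\lambda_i$
and $u$, we define
\[
p_M(z)=[Y_M]\in A^\bullet_{G\times T\times K^\times}(E)=R[z_1,\ldots,z_n][z].
\]
\end{Def}

The variety $Y_M$ is irreducible because $Y_M^\circ\cong L_M\times(K^\times)^n$.
It is invariant because every product $s_iv_i$ transforms by the same map $ug$.
When $n=0$ we have $Y_M=E$ and $p_M=1$. From now on $n\geq1$.

\subsection{The degree bound}

\begin{proof}[Proof of Theorem~\ref{recursion}(a)]
Let $m$ be the codimension of $Y_M$, and write $p_M=\sum_ka_kz^k$ with
$a_k\in A^{m-k}_{G\times T}(V^n)$. Put $C=\{v\in V^n\mid(v,0)\in Y_M\}$. Since
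$Y_M$ is irreducible and not contained in $\{s=0\}$, we have $\dim C<\dim Y_M$.
That is, $C$ has codimension greater than $m-n$ in $V^n$.

The locus $(V^n\setminus C)\times\{0\}$ is disjoint from $Y_M$, so $p_M$
restricts to zero on it. The factor $K^\times$ acts trivially there, so by (C2)
every $a_k$ restricts to zero on $V^n\setminus C$. If $k\geq n$, then
$m-k<\codim C$, and (C3) gives $a_k=0$.
\end{proof}

\subsection{Deleting a column}

\begin{proof}[Proof of Theorem~\ref{recursion}(b)]
Restrict the action to the subgroup $\{u=\lambda_i\}$, which we identify with
$G\times T$. This substitutes $z=z_i$ in all classes. The subgroup fixes the
coordinate $s_i$, so it preserves the slice $E_i=\{s_i=1\}$. Let $Z\subset E_i$
be the closure of $Y_M^\circ\cap E_i$.

Scaling $s$ gives a $(G\times T)$-equivariant isomorphism
$K^\times\times E_i\cong\{s_i\neq0\}$, with trivial action on the first factor.
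It carries $K^\times\times(Y_M^\circ\cap E_i)$ onto $Y_M^\circ$, hence
$K^\times\times Z$ onto $Y_M\cap\{s_i\neq0\}$. Restricting the class of $Y_M$ to
$E_i$ therefore gives
\[
p_M(z_i)=[Z]\in A^\bullet_{G\times T}(E_i).
\]

Write $E_i=V\times E'$, where the first factor has coordinate $v_i$ and $E'$ has
coordinates $v_j,s_j$ for $j\neq i$. Both factors are representations of
$G\times T$, and the first has top Chern class $F(z_i)$. The second is the
ambient space of $Y_{M\setminus i}$, with $\lambda_i$ in the role of $u$. So
$Y_{M\setminus i}\subset E'$ has class $p_{M\setminus i}(z_i)$.

If $x_i$ is not in the span of the other columns, then $Ax_i$ can be changed
freely without changing any other $Ax_j$. Thus $Z=V\times Y_{M\setminus i}$, and
$[Z]=p_{M\setminus i}(z_i)$ by (C1).

Otherwise, write $x_i=\sum_{j\neq i}b_jx_j$. A point of $E_i$ lies in $Y_M^\circ$
exactly when its $E'$-component lies in $Y^\circ_{M\setminus i}$ and
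$v_i=\sum_{j\neq i}b_js_jv_j$. Hence the automorphism of $E_i$ that fixes the
$E'$-component and sends
\[
v_i\mapsto v_i-\sum_{j\neq i}b_js_jv_j
\]
carries $Z$ onto $\{0\}\times Y_{M\setminus i}$. It is equivariant, since $v_i$
and all the $s_jv_j$ transform by $\lambda_ig$. By (C1),
$[Z]=F(z_i)\,p_{M\setminus i}(z_i)$.
\end{proof}

\subsection{Passing to the quotient}

\begin{proof}[Proof of Theorem~\ref{recursion}(c)]
Consider
\[
\mathcal{P}=\{([w],\ell_1,\ldots,\ell_n)\in\PP(V^n)\times(\PP^r)^n\mid
w_i\in\ell_i\text{ for all }i\}.
\]
The projection $\pi:\mathcal{P}\to(\PP^r)^n$ is the projectivization of the rank
$n$ bundle $\bigoplus_i\OO(-H_i)$. Its class $H=c_1(\OO(1))$ is pulled back from
$\PP(V^n)$.

Let $U\subset E$ be the open set where $s\neq0$ and every $v_i\neq0$, and define
\[
q:U\to\mathcal{P},\qquad
(v,s)\mapsto\bigl([(s_1v_1,\ldots,s_nv_n)],[v_1],\ldots,[v_n]\bigr).
\]
A point in a fiber of $q$ is a choice of a nonzero vector in each of the lines
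$\ell_1,\ldots,\ell_n,[w]$, and $(\lambda,u)$ rescales these vectors by
$\lambda_1,\ldots,\lambda_n,u$. So $q$ is a $G$-equivariant principal
$(T\times K^\times)$-bundle, and (C4) identifies $z_i$ with $H_i$ and $z$ with
$H$.

Since $M$ has rank $d$, the map $A\mapsto AM$ identifies the source of $\mu_M$
with $\PP(L_M)$. The graph $\Gamma_M$ becomes the locus in $\mathcal{P}$ where
$w\in L_M$ and every $w_i\neq0$. Its preimage is $Y_M^\circ\cap U$, which is
nonempty because no column is zero. Taking closures gives
$q^{-1}(\ol{\Gamma_M})=Y_M\cap U$, so
\begin{equation}\label{graph}
[\ol{\Gamma_M}]=p_M(H)\big|_{z_i=H_i}\quad\text{in }A^\bullet_G(\mathcal{P}).
\end{equation}
Now apply $\pi_*$. The left side becomes $[\OO_M]$. By (a) and (C5), the right
side becomes its coefficient of $H^{n-1}$.
\end{proof}

\section{The formula for $[\OO_M]$}\label{formula}

In this section we solve the recursion and deduce Theorem~\ref{main}. We compute
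in the fraction field of $R[z_1,\ldots,z_n,z]$, and set
\[
f_M(z)=\frac{p_M(z)}{(z-z_1)\cdots(z-z_n)}.
\]

\begin{Lem}\label{solve}
For every matrix $M$ with $n\geq1$ columns,
\[
f_M(z)=\sum_{\sigma\in S_n}\frac{\phi_M(\sigma)}{z-z_{\sigma(n)}}.
\]
\end{Lem}

\begin{proof}
By Theorem~\ref{recursion}(a), Lagrange interpolation at $z_1,\ldots,z_n$ applies
to $p_M$. Together with Theorem~\ref{recursion}(b), it gives
\begin{equation}\label{partial}
f_M(z)=\sum_{i=1}^n\frac{1}{z-z_i}\cdot\frac{p_M(z_i)}{\prod_{j\neq i}(z_i-z_j)}
=\sum_{i=1}^n\frac{\epsilon_i\,f_{M\setminus i}(z_i)}{z-z_i}.
\end{equation}
For $n=1$ this is the claim. Let $n>1$. An ordering $\sigma$ with $\sigma(n)=i$
amounts to an ordering $\sigma'$ of the columns of $M\setminus i$. By
\eqref{greedy}, $B_M(\sigma)$ equals $B_{M\setminus i}(\sigma')$ if $x_i$ is in
the span of the other columns, and $B_{M\setminus i}(\sigma')\cup\{i\}$ if not.
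Therefore
\[
\sum_{\sigma(n)=i}\phi_M(\sigma)
=\epsilon_i\sum_{\sigma'}\frac{\phi_{M\setminus i}(\sigma')}{z_i-z_{\sigma'(n-1)}}
=\epsilon_i\,f_{M\setminus i}(z_i),
\]
the last step by induction. Substituting in \eqref{partial} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\rk M<d$, then $\mu_M$ factors through $\PP(L_M)$, which has smaller
dimension than the source. Hence $\OO_M=0$.

Suppose that $\rk M=d$. Expand both sides of Lemma~\ref{solve} in powers of
$z^{-1}$. Comparing coefficients of $z^{-1}$ shows that $\Phi_M$ is the
coefficient of $z^{n-1}$ in $p_M$. So $\Phi_M$ lies in $R[z_1,\ldots,z_n]$, and
it evaluates to $[\OO_M]$ by Theorem~\ref{recursion}(c).

It remains to bound the degree in $z_i$. If $n=1$, then $\Phi_M=1$. If $n\geq2$,
the numerator of each $\phi_M(\sigma)$ has degree at most $r+1$ in $z_i$, and the
denominator has degree at least $1$. So each summand has degree at most $r$ as a
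rational function of $z_i$, and so does the sum.
\end{proof}

\section{Application: orbit closures and valuativity}\label{applications}

In this section, $M$ has rank $d$ and no zero column. Nothing here is needed for
Theorem~\ref{main}.

\subsection{Arbitrary orbit closures}

Let $X\in(\PP^r)^n$, and let $M$ record vectors representing its points, in a
basis of their span. After reordering the points and changing the basis, $M$ is
block diagonal, with blocks $M_1,\ldots,M_m$ that cannot be split further in this
way. For completeness we include the following reduction from
\cite[Section 2.5]{LPST}.

\begin{Prop}\label{orbits}
We have $\ol{G\cdot X}=\OO_{M_1}\times\cdots\times\OO_{M_m}$. Its equivariant
class is thus the product of the $\Phi_{M_j}$, each evaluated at the hyperplane
classes of its own columns.
\end{Prop}

\begin{proof}
The injective maps form a dense $G$-orbit in $\Hom(K^d,V)$. So $\ol{G\cdot X}$ is
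the image closure of $\mu_M$, which is the product of the image closures of the
$\mu_{M_j}$. It remains to see that $\mu_M$ is birational onto its image when
$m=1$. For injective $A$, the scheme-theoretic fiber through $[A]$ is open in the
projectivization of the linear space of maps $A'$ with $A'x_i\in K\cdot Ax_i$ for
all $i$. For such $A'$, every $x_i$ is an eigenvector of $A^{-1}A'$. Distinct
eigenvalues would split $M$, so $A'$ is a multiple of $A$, and the fiber is a
reduced point.
\end{proof}

\subsection{Powers of the hyperplane class}

Let $H$ be the hyperplane class on the source of $\mu_M$.

\begin{Prop}\label{powers}
For every $k\geq0$, the sum $\sum_{\sigma\in S_n}z_{\sigma(n)}^k\phi_M(\sigma)$
lies in $R[z_1,\ldots,z_n]$, and its value at $z_i=H_i$ is $(\mu_M)_*H^k$.
\end{Prop}

\begin{proof}
Let $\rho(z)$ be the remainder of $z^kp_M(z)$ on division by $\prod_i(z-z_i)$. In
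$\mathcal{P}$ we have $\prod_i(H-H_i)=0$. So by \eqref{graph} and (C5),
$(\mu_M)_*H^k$ is the coefficient of $z^{n-1}$ in $\rho$, evaluated at $z_i=H_i$.
This coefficient equals the coefficient of $z^{-1}$ in the expansion of
$z^kf_M(z)$ at infinity. By Lemma~\ref{solve}, that is the stated sum.
\end{proof}

\subsection{Valuativity}

Let $P_M\subset\mathbb{R}^n$ be the convex hull of the indicator vectors $e_B$ of
the column bases of $M$. A function $\psi$ of $M$ is \emph{valuative} if every
integer relation $\sum_ja_j1_{P_{M_j}}=0$ implies $\sum_ja_j\psi(M_j)=0$.

For $1\leq k\leq d$, let $M^{(k)}$ be the image of the block diagonal matrix
$M\oplus(1)$ under a general linear map $K^{d+1}\to K^k$. The operation
$[M]_\hbar$ of \cite{LPST} sends $\alpha\in A^\bullet_G((\PP^r)^n)$ to
\[
\sum_{k=1}^d\hbar^{k-1}\,(\mathrm{pr}_{n+1})_*\bigl(\alpha\cdot[\OO_{M^{(k)}}]\bigr)
\in A^\bullet_G(\PP^r)[\hbar].
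\]

\begin{Cor}[{\cite[Theorems 2 and 4]{LPST}}]
On $d\times n$ matrices of rank $d$ with no zero column, the functions $[\OO_M]$,
$[\ol{\Gamma_M}]\in A^\bullet_G(\PP(\Hom(K^d,V))\times(\PP^r)^n)$ and $[M]_\hbar$
are valuative.
\end{Cor}

\begin{proof}
We first recall why, for fixed $\sigma$, every function of $B_M(\sigma)$ is
valuative (compare \cite[Section 5]{BEST}). The linear form
$\theta(y)=\sum_k2^{-k}y_{\sigma(k)}$ separates the vectors $e_B$, and its
maximum on $P_M$ is attained at $e_{B_M(\sigma)}$. The Euler characteristic is a
linear functional on the span of the indicator functions of closed convex sets,
with value $1$ on each nonempty one \cite[Section I.7]{Bar}. Multiply a relation
$\sum_ja_j1_{P_{M_j}}=0$ by the indicator function of $\{\theta\geq t\}$ and apply
this functional. We find that the $a_j$ with
$\theta(e_{B_{M_j}(\sigma)})\geq t$ sum to zero. Letting $t$ vary, the $a_j$ with
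$B_{M_j}(\sigma)=B$ sum to zero for each $B$, as required.

By Proposition~\ref{powers}, each $(\mu_M)_*H^k$ is therefore valuative. The case
$k=0$ is $[\OO_M]$. By (C5), these pushforwards determine $[\ol{\Gamma_M}]$
linearly, so it is valuative too.

Finally, the rank function of $M^{(k)}$ is the minimum of $k$ and that of
$M\oplus(1)$. Let $\tau\in S_{n+1}$, and let $\sigma$ be the ordering obtained by
omitting $n+1$. Then $B_{M^{(k)}}(\tau)$ consists of the first $k$ elements of
$B_M(\sigma)\cup\{n+1\}$ in the order $\tau$, so it is a function of
$B_M(\sigma)$. By Theorem~\ref{main}, each $[\OO_{M^{(k)}}]$ is valuative in $M$,
and hence so is $[M]_\hbar$.
\end{proof}

\end{document}
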